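\documentclass[prd,onecolumn,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\de}{\partial_\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tb}{\bar\tau}
\newcommand{\mup}{\widetilde\mu^{(2)}_+}
\newcommand{\mum}{\delta\,\widetilde\mu^{(2)}_-}
\newcommand{\sip}{\widetilde\sigma^{(2)}_+}
\newcommand{\sig}{\delta\,\widetilde\sigma^{(2)}_-}
\newcommand{\muo}{\widetilde\mu^{(3)}_+}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Tidal contributions to the gravitational waveform at all multipolar orders, and to the phase at the third-and-a-half post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the adiabatic tidal corrections to the oscillatory waveform modes of non-spinning quasi-circular compact binaries, in closed form for arbitrary $(\ell,m)$ and mass ratio. The modulus of each mass-type mode is obtained to 2.5 post-Newtonian (PN) orders beyond its own leading term, and that of each current-type mode to 1.5PN. Mass quadrupole, current quadrupole and mass octupole deformations are included. In the full waveform, previously known to 2.5PN, this gives the 3PN term of every mode with even $m\neq0$, except $(2,2)$ and $(3,2)$. We also derive the complete 3.5PN (absolute 8.5PN) tidal coefficient of the energy flux and of the phase. The 3PN coefficient of these two quantities is not obtained.
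\end{abstract}
\maketitle

\section{Introduction}

The gravitational waves (GW) emitted by a neutron-star binary depend on the equation of state through the tidal deformation of the stars~\cite{FH}. Third-generation detectors should be sensitive to tidal terms well beyond the leading one~\cite{Valletta}, and waveform models rely on post-Newtonian (PN) theory for both their phase and their amplitude.

Tidal effects in the waveform were first computed at relative 1PN order~\cite{VFH,BV}. The flux and phase were then brought to 2.5PN~\cite{HFB}, and the mass-quadrupolar sector was confirmed at 2PN by diagrammatic methods~\cite{MMPS}. Dones, Henry and Bernard~\cite{DHB} completed the waveform to 2.5PN, and Henry~\cite{Henry26} extended it to eccentric orbits at the same order. Beyond this order, the conservative 3PN dynamics is known~\cite{MMSPS}, as are the leading phase corrections due to dynamical and quadratic Love numbers~\cite{Apostolidis,Valletta}. To our knowledge, the 2.5PN modes remain the most accurate ones for static Love numbers and arbitrary masses. They stop at $\ell=7$ and lose accuracy as $\ell$ grows: mass-type moments are known to relative 2PN order for $\ell\le3$ only. Formulas valid for all $\ell$ exist for point masses~\cite{Kidder,DIN,FI}, but we are not aware of a tidal counterpart.

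In this paper, we obtain the tidal part of all mass-type moments to relative 2PN order, and of all current-type moments to relative 1PN order. We regard a moment as the response of the binary to an external wave~\cite{GR}, and use the fact that tidal terms can be evaluated on the point-mass metric~\cite{BDF}. If the wave corotates with the binary, the tidal tensors follow from a Killing vector~\cite{Dolan,BD}. The calculation then reduces to three functions on the line joining the bodies, and its cubic part to the static Weyl solution. Separately, we derive the 3.5PN tidal flux and phase by extracting tail terms mode by mode, as done for other terms in Refs.~\cite{DNV,Nagar}.

The paper is organized as follows. Section~\ref{sec:form} sets up the formalism, and Section~\ref{sec:inter} computes the response of the metric to the external wave. Section~\ref{sec:res} presents the modes, their checks, the flux and the phase.

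\section{General formalism, model and conventions}\label{sec:form}

\subsection{Notations and conventions}

We set $G=c=1$, $M=m_1+m_2$, $X=m_1/M$, $Y=m_2/M$, $\nu=XY$ and $\delta=X-Y$. With $\Omega$ the orbital frequency and $r$ the harmonic-coordinate separation, $x=(M\Omega)^{2/3}$ and $\gamma=M/r$. Tidal PN orders are counted from the leading tidal term.

We work to linear order in the polarizabilities. It is then enough to deform body 1, with $(\mu,\sigma,\mu_3)=(\mu_1^{(2)},\sigma_1^{(2)},\mu_1^{(3)})$, and to add $1\leftrightarrow2$ at the end. We write $\widetilde\mu=\mu/M^5$, $\widetilde\sigma=\sigma/M^5$ and $\widetilde\mu_3=\mu_3/M^7$. The combinations of Ref.~\cite{DHB} are $\widetilde\mu^{(2)}_\pm=\frac12(\frac YX\widetilde\mu_1^{(2)}\pm\frac XY\widetilde\mu_2^{(2)})$, and likewise for the others.

The corotating coordinates $(s,y,z)$ lie along the radial direction $\bm n$, the direction of motion $\bm\lambda$ and the orbital normal. Tensor components are labelled $n,\lambda,z$. The line $y=z=0$ is called the axis, and the bodies sit on it at $s_1$ and $s_2$. A prime means $\partial_s$, and a dot is the inertial time derivative. We set $v=\Omega s$, $v_2=\Omega s_2$ and $\kappa=m^2$.

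\subsection{From source moments to waveform modes}

At distance $R$, the modes are normalized as in Ref.~\cite{DHB},
\begin{equation}
h_{\ell m}=\frac{8M\nu x}{R}\sqrt{\frac\pi5}\,\hat H_{\ell m}\,e^{-im\psi},\qquad \hat H_{\ell m}=\hat H^{\rm pp}_{\ell m}+x^5\hat H^{\rm tidal}_{\ell m}.
\end{equation}
We take $m>0$. The mode is generated by the mass moment $I_L$ if $\ell+m$ is even, and by the current moment $J_L$ otherwise. Let $A_{\ell m}$ be the corresponding component of the conservative source moment. Let $\hat A_{\ell m}$ be its ratio to the Newtonian point-mass value at the same $\Omega$.

A circular orbit is invariant under $(t,\varphi)\to(-t,-\varphi)$. An instantaneous term of odd order in $1/c$ contains an odd number of additional time derivatives, so it is imaginary relative to the leading term. The same is true of the oscillatory memory integrals. The linear tail has real part $\pi m\mathcal M\Omega$, where $\mathcal M$ is the ADM mass~\cite{LRR,DIN}. Therefore
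\begin{equation}\label{eq:tail}
\hat H_{\ell m}=\hat H^{\rm N}_{\ell m}\,\hat A_{\ell m}\,(1+\pi m\mathcal M\Omega)\,e^{i\vartheta_{\ell m}}\,[1+\mathcal O(x^3)].
\end{equation}
Here $\hat H^{\rm N}_{\ell m}$ is the Newtonian mode~\cite{Kidder}. The real phase $\vartheta_{\ell m}$ contains only the relative orders $x^{3/2}$ and $x^{5/2}$.

\subsection{Effective action and potentials}

We use the matter action of Refs.~\cite{BDF,DHB}. Write $G_{ab}=-E_{ab}$ and $H_{ab}=2B_{ab}$ for the quadrupolar tidal tensors, and $N=d\tau/dt$. The tidal Lagrangian is
\begin{equation}
L_{\rm tid}=N\Big[\frac\mu4E_{ab}E_{ab}+\frac{2\sigma}3B_{ab}B_{ab}+\frac{\mu_3}{12}G_{abc}G_{abc}\Big]_1 .
\end{equation}
The Fokker Lagrangian is $L_{\rm pp}+L_{\rm tid}$, with $L_{\rm tid}$ evaluated on the regularized point-mass metric of the given worldlines~\cite{BDF}.

We add $\varepsilon$ times a regular vacuum wave of multipolarity $(\ell,m)$, proportional to $\cos m(\varphi-\Omega t)$. The derivative $\de$ of the Fokker Lagrangian is $A_{\ell m}$, up to a factor independent of the source~\cite{GR}. Divergences at infinity are treated with the usual finite part (FP).

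The vector $\xi=\partial_t+\Omega\partial_\varphi$ remains a Killing vector, and $N^2=-\xi^2$ extends $N$ to a field. Define $\Psi=-\de N$ at fixed worldlines. Since $\partial L_{\rm pp}/\partial s_A=-m_AN'(s_A)$, the tidal part of the amplitude is
\begin{equation}\label{eq:recip}
A_{\rm tid}=\sum_Am_A\Psi'(s_A)\,s_A^{\rm tid}+\de L_{\rm tid},
\end{equation}
where $s_A^{\rm tid}$ is the tidal displacement of body $A$ at fixed $\Omega$.

The metric is parametrized as in Ref.~\cite{KS},
\begin{equation}
ds^2=-e^{-2V}(dt+4V_idx^i)^2+e^{2V}(\delta_{ij}+4W_{ij})dx^idx^j .
\end{equation}
Let $\bm F=\nabla\times\bm V$, $W=W_{kk}$ and $\widetilde W_{ij}=W_{ij}-\frac12\delta_{ij}W$. The 2PN harmonic-gauge Lagrangians of the field and of a point mass are~\cite{KS}
\begin{align}
8\pi L_g=\int d^3x\,\big\{&\dot V^2-(\nabla V)^2+4(\partial_iV_j)^2-4\dot V_i^2+(\nabla W)^2-2(\nabla W_{ij})^2\nn\\
&+4V\dot V^2-16V[\bm F^2+(\nabla\!\cdot\!\bm V)^2]+8\dot VV_i\partial_iV+4\widetilde W_{ij}\partial_iV\partial_jV\big\},\label{eq:Lg}\\
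L_A/m_A=-\sqrt{1-v^2}&+V\big(1+\tfrac32v^2+\tfrac78v^4\big)-4V_iv^i\big(1+\tfrac12v^2-V\big)\nn\\
&+2W_{ij}v^iv^j-V^2\big(\tfrac12-\tfrac94v^2\big)+\tfrac16V^3 .\label{eq:Lp}
\end{align}

\subsection{Tidal tensors on the axis}

Let $u=\xi/N$, and let $D_a$ be the derivative of the quotient metric $h_{ab}=g_{ab}+u_au_b$. By symmetry, the vorticity $\omega_a$ of $u$ points along $z$ on the axis. We set $a=\sqrt{h_{nn}}=e^V(1+2W_{nn})$ and $w=N^2\omega$.

The Killing identity gives $E_{ab}=D_aD_bN/N+\omega^2h_{ab}-\omega_a\omega_b$, whose trace is the Ricci component $R_{uu}$. It also gives $B_{ab}$ as the symmetrized gradient of $N^2\omega_a$ divided by $N^2$, the antisymmetric part being a Ricci term. On the axis,
\begin{equation}\label{eq:EB}
E_{nn}=\frac{(N'/a)'}{Na}+\omega^2,\qquad E_{zz}=e^{-2V}\frac{\partial_z^2N+V'N'}N,\qquad B\equiv B_{nz}=\frac{w'}{N^2a}+\frac12R_{u\lambda}.
\end{equation}
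The second formula holds to 1PN, which is enough. The other off-diagonal components vanish by the reflections $z\to-z$ and $(t,y)\to(-t,-y)$, and $B_{ab}B_{ab}=2B^2$. Expanding $w=\frac12N^3(h_{nn}h_{\lambda\lambda})^{-1/2}\,{\rm curl}_z(\xi_i/N^2)$ gives
\begin{equation}\label{eq:w}
w=e^{-V}\big[\Omega+2vV'-2F_ze^{-4V}+2v^2F_z-4v^2V_\lambda'+2vC\big],\qquad C=\partial_nW_{\lambda\lambda}-\partial_\lambda W_{n\lambda}.
\end{equation}

We thus need the three functions $\Psi$, $\Phi=\de\ln a$ and $\Pi=\de w/\Omega$. The unperturbed orbit has $N'=0$ at body 1, so that
\begin{subequations}\label{eq:var}
\begin{align}
\mathcal N&\equiv-N\de E_{nn}=\frac{\Psi''-\Psi'a'/a}{a^2}-(E_{nn}+3\omega^2)\Psi+2N(E_{nn}-\omega^2)\Phi-\frac{2\omega\Omega}N\Pi,\\
\mathcal Z&\equiv-N\de E_{zz}=e^{-2V}(\partial_z^2\Psi+V'\Psi')-E_{zz}(\Psi-2\Phi).
\end{align}
Eliminating $\de E_{\lambda\lambda}$ with the trace, the quadrupolar terms give
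\begin{align}
\de L_{\rm tid}={}&\frac\mu2\big[(E_{\lambda\lambda}-E_{nn})\mathcal N+(E_{\lambda\lambda}-E_{zz})\mathcal Z+E_{\lambda\lambda}\de R_{uu}\big]-\frac\mu4E_{ab}E_{ab}\Psi\nn\\
&+\frac{4\sigma}3\Big[\frac{2B\Omega}{Na}\Pi'+B^2(3\Psi-2\Phi)+B\,\de R_{u\lambda}\Big].
\end{align}
\end{subequations}

The Ricci terms must be kept because the worldlines are held fixed. The gauge-fixed field equations read $R_{\mu\nu}=\partial_{(\mu}\Gamma_{\nu)}$ outside the bodies, where $\Gamma^\mu=g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$. The unbalanced force on body 2 produces $\de\Gamma_i=-4m_2\Psi'(s_2)n_i/|\bm x-\bm y_2|$. Since $\Gamma_\mu$ is invariant along $\xi$, and $\xi^\mu\Gamma_\mu=-\Omega y\Gamma_n$, we find at body 1
\begin{equation}\label{eq:ricci}
\de R_{uu}=-4m_2\Omega^2s_1\Psi'(s_2)/r,\qquad \de R_{u\lambda}=-2m_2\Omega\Psi'(s_2)/r .
\end{equation}

\section{Intermediate quantities}\label{sec:inter}

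\subsection{Circular orbit}

We choose $r=1$, so that $m_1=X\gamma$ and $m_2=Y\gamma$. For point masses~\cite{LRR}, to the orders needed,
\begin{equation}\label{eq:gamma}
\Omega^2=\gamma[1+(\nu-3)\gamma],\quad s_1=s_2+1=Y+3\nu\delta\gamma^2,\quad \gamma=x\big[1+(1-\tfrac\nu3)x+(1-\tfrac{65}{12}\nu)x^2\big].
\end{equation}
Let $d=s-s_2$. The regular potentials near body 1 are~\cite{BFP} $V=m_2(1+\frac32v_2^2+\frac12vv_2-m_1)/d$, $V_\lambda=m_2v_2/d$ and $W_{nn}=-m_2v_2^2/d-m_1m_2$. At body 1 they give
\begin{equation}
N=1-\gamma(Y+\tfrac12Y^2),\quad \ln a=Y\gamma-\tfrac72\nu\gamma^2,\quad a'/a=-Y\gamma+\nu\gamma^2,\quad \omega=\Omega(1-\nu\gamma).
\end{equation}
The tidal invariants are known~\cite{BDF}; they also follow from the Lagrangian in Appendix~A of Ref.~\cite{DHB}:
\begin{equation}
E_{ab}E_{ab}=6Y^2\gamma^2\big[1+(X-3)\gamma+(12+\tfrac{115}4X-\tfrac{713}{28}X^2)\gamma^2\big],\qquad B=3Y\gamma\Omega\big[1+(\tfrac23X-\nu)\gamma\big].
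\end{equation}
Using the 1PN tensor $G_{ab}$ of Ref.~\cite{DHB} and $E_{ab}E_{ab}=\frac32E_{nn}^2+\frac12(E_{zz}-E_{\lambda\lambda})^2$, we obtain
\begin{equation}
E_{nn}=-Y\gamma\big[2+(X-3)\gamma+(9+\tfrac{121}4X-\tfrac{180}7X^2)\gamma^2\big],\qquad E_{zz}-E_{\lambda\lambda}=Y\gamma^2(3+\mathcal D\gamma).
\end{equation}
The function $\mathcal D(X)$ does not depend on $(\ell,m)$. We fix it below from the known $(2,2)$ mode.

We write $s_1^{\rm tid}=Yr_{\rm tid}+s_{\rm tid}$ and $s_2^{\rm tid}=-Xr_{\rm tid}+s_{\rm tid}$. The shift $r_{\rm tid}$ follows from the relation $\gamma(x)$ in Appendix~A of Ref.~\cite{DHB}. The shift $s_{\rm tid}$ is the tidal center-of-mass term of its Section~III\,C, plus the change $\nu\delta\,r_{\rm tid}[\frac32\gamma+(\frac38-\frac52\nu)\gamma^2]$ of the point-mass term. This gives
\begin{subequations}\label{eq:disp}
\begin{align}
\nu r_{\rm tid}/Y^2={}&\mu\big[3-\gamma(\tfrac52+8Y+\tfrac92Y^2)+\gamma^2(\tfrac{1807}{56}+\tfrac{12041}{168}Y-\tfrac{5987}{84}Y^2+\tfrac{52}3Y^3-2Y^4)\big]\nn\\
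&+\sigma\gamma\big[16-\gamma(\tfrac{16}3+44Y+\tfrac{68}3Y^2)\big]+20\mu_3,\\
s_{\rm tid}/Y^2={}&\mu\big[-\tfrac{15}2Y\gamma+\gamma^2(18-28Y+\tfrac{45}2Y^2)\big]+\sigma\gamma^2(32-84Y).
\end{align}
\end{subequations}

\subsection{External field for mass-type modes}

Let $P$ be the corotating solid harmonic $(\ell,m)$, normalized to $P=s^\ell$ on the axis, and let $P_A=s_A^\ell$. Let $P_{[i]}$ and $P_{[ij]}$ be obtained from $P$ by replacing $\hat x_L$ with $\hat x_{iL}$ and $\hat x_{ijL}$. The external potentials, marked by a bar, are the weights appearing in the definition of $I_L$~\cite{LRR}:
\begin{align}
\bar V&=P\Big[1-\frac{\kappa\Omega^2\bm x^2}{2(2\ell+3)}+\frac{\kappa^2\Omega^4\bm x^4}{8(2\ell+3)(2\ell+5)}\Big],\nn\\
\bar V_i&=-\frac{(2\ell+1)\dot P_{[i]}}{(\ell+1)(2\ell+3)}\Big[1-\frac{\kappa\Omega^2\bm x^2}{2(2\ell+5)}\Big],\qquad \bar W_{ij}=\frac{(2\ell+1)\ddot P_{[ij]}}{(\ell+1)(\ell+2)(2\ell+5)}.
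\end{align}
Subscripts $\lambda,z$ on $P$ denote derivatives. On the axis,
\begin{gather}
P_{\lambda\lambda}=(\ell-\kappa)s^{\ell-2},\quad P_{zz}=(\kappa-\ell^2)s^{\ell-2},\quad \dot P_\lambda=\kappa\Omega s^{\ell-1},\quad \ddot P=-\kappa\Omega^2P,\quad \bar F_z=\frac{\kappa\Omega\bar V}{\ell+1},\nn\\
\bar V_\lambda=\frac{\kappa vP}{(\ell+1)(2\ell+3)}\Big[1-\frac{\kappa v^2}{2(2\ell+5)}\Big],\quad \dot{\bar V}_n=\frac{\kappa\Omega vP}{2\ell+3},\quad \bar W_{nn}=-\frac{\kappa v^2P}{(2\ell+3)(2\ell+5)},\nn\\
\bar W_{\lambda\lambda}=\frac{\kappa(\ell+1+\kappa)v^2P}{(\ell+1)(\ell+2)(2\ell+3)(2\ell+5)},\qquad \bar C=(2\ell+5)\bar W_{\lambda\lambda}/s .\label{eq:axis}
\end{gather}
In the absence of masses, Eqs.~\eqref{eq:Lp} and~\eqref{eq:w} give $\Psi=P(1+\alpha v^2+\alpha_2v^4)$, $\Phi=P(1-\eta v^2)$ and $\Pi=P(w_0+w_1v^2)$, with
\begin{gather}
\alpha=\frac32-\beta,\qquad \beta=\frac{\kappa(\ell+9)}{2(\ell+1)(2\ell+3)},\qquad \eta=\frac{\kappa(2\ell+9)}{2(2\ell+3)(2\ell+5)},\nn\\
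\alpha_2=\frac78-\frac\beta2-\frac{\kappa(2\ell^2+9\ell+6)}{2(\ell+2)(2\ell+3)(2\ell+5)}+\frac{\kappa^2(\ell^2+19\ell+50)}{8(\ell+1)(\ell+2)(2\ell+3)(2\ell+5)},\nn\\
w_0=2\ell-1-\frac{2\kappa}{\ell+1},\qquad w_1=-\frac\kappa2+\frac{2\kappa}{(\ell+1)(\ell+2)}+\frac{\kappa^2(\ell+4)}{(\ell+1)(\ell+2)(2\ell+3)}.
\end{gather}

\subsection{Terms linear in the masses}

The function $\Psi$ is the amplitude per unit mass of a corotating test particle. Its part linear in $m_2$ reduces to derivatives of the integral~\cite{BDI}
\begin{equation}
\mathcal I[f]=-\frac1{2\pi}{\rm FP}\!\int\frac{f(\bm x')\,d^3x'}{|\bm x'-\bm x||\bm x'-\bm y_2|}=|\bm x-\bm y_2|\av f,\qquad \av f=\int_0^1d\tau\,f(\tau\bm x+\tb\bm y_2).
\end{equation}
Here $f$ is a harmonic polynomial and $\tb=1-\tau$. One has $\nabla^2\mathcal I=2f/|\bm x-\bm y_2|$. On the axis, for $d>0$, and with $\partial^{(2)}$ acting on $\bm y_2$,
\begin{gather}
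\partial_i\mathcal I=n_i\av f+d\av{\tau\partial_if},\qquad \partial^{(2)}_j\mathcal I=-n_j\av f+d\av{\tb\partial_jf},\nn\\
\partial_i\partial^{(2)}_j\mathcal I=(n_in_j-\delta_{ij})\av f/d+n_i\av{\tb\partial_jf}-n_j\av{\tau\partial_if}+d\av{\tau\tb\partial_{ij}f}.
\end{gather}

We insert the external field, the field of body 2 and that of the test particle into the cubic vertices of Eq.~\eqref{eq:Lg}, using $\nabla\cdot\bm V=-\dot V$ and $\partial_j\bar W_{ij}=-\dot{\bar V}_i$. Together with the worldline couplings of Eq.~\eqref{eq:Lp}, they contribute to $\Psi/m_2$
\begin{align}
V\dot V^2:\quad&6vv_2\big[d\av{\tau\tb P_{\lambda\lambda}}-\av P/d\big]+6d\av{(\tau v+\tb v_2)\dot P_\lambda},\nn\\
V\bm F^2:\quad&8vv_2\big[(\av P-P-P_2)/d-d\av{\tau\tb P_{\lambda\lambda}}\big]-8(v-v_2)\av{\bar F_z}-8d\av{(\tau v+\tb v_2)\dot P_\lambda},\nn\\
\dot VV_i\partial_iV:\quad&2d\av{[\tb v+\tau v_2-(v+v_2)\tau\tb]\dot P_\lambda}-2vv_2d\av{P_{\lambda\lambda}}+2\av{(\tau v-\tb v_2)\bar F_z}\nn\\
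&-2[v\bar V_\lambda(s)+v_2\bar V_\lambda(s_2)]/d,\nn\\
\widetilde W\partial V\partial V:\quad&2d\av{(\tau v_2^2+\tb v^2)P_{\lambda\lambda}}-2\av{\bar W_{nn}}/d-2d\av{\tau\tb(\dot{\bar V}_n'+\ddot P)},\nn\\
\text{worldlines}:\quad&d^{-1}\big\{\big[-\bar V+P(\tfrac92v^2+\tfrac72vv_2-\tfrac32v_2^2)+4v\bar V_\lambda\big]+(s\leftrightarrow s_2)\big\}.\label{eq:vert}
\end{align}
By Eqs.~\eqref{eq:axis}, all integrands are polynomials. The sum is $-(P+P_2)/d+\Omega^2K$, where
\begin{equation}\label{eq:K}
K=\sum_{j=-1}^3g_j\,d^{1-j}\big[s^{\ell+j}+(-1)^js_2^{\ell+j}\big].
\end{equation}
With $u_\ell=(\ell-\kappa)/(\ell-1)$ and $c_\ell=(\ell^2+\ell-2\kappa)/(\ell^3-\ell)$, the coefficients are
\begin{gather}
g_{-1}=2u_\ell,\quad g_0=\frac12-4u_\ell-\frac{4\kappa}\ell,\quad g_1=\frac{11}2+4c_\ell+2u_\ell+\frac{4\kappa}\ell-\frac{2\kappa}{\ell+1}-\frac{8\kappa}{(\ell+1)^2},\nn\\
g_2=-\alpha-4c_\ell-\frac{4\kappa}{\ell(\ell+1)^2},\quad g_3=2c_\ell+\frac{4\kappa}{\ell(\ell+1)^2}-\frac{6\kappa}{(\ell+1)(2\ell+3)(2\ell+5)}.
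\end{gather}

For $\Phi$ and $\Pi$, we use the field equations that follow from Eqs.~\eqref{eq:Lg} and~\eqref{eq:Lp}. Their relevant terms are
\begin{equation}
\nabla^2\bm V=-4\pi m_2\bm v_2(1+3V)\delta^3(\bm x-\bm y_2)-4\nabla V\times\bm F-3\dot V\nabla V,\qquad \nabla^2W_{ij}=-\partial_iV\partial_jV .
\end{equation}
They are solved by $\mathcal I$; for instance, $\de W_{ij}=m_2\partial^{(2)}_{(i}\mathcal I[\partial_{j)}P]$. At order $m_2$, on the axis,
\begin{align}
\de V&=-m_2P_2/d,\qquad \de W_{nn}=-m_2P_2'\,{\rm sgn}\,d,\nn\\
\de C/m_2&=\av{(1-\tfrac\tau2)P_{\lambda\lambda}}+(P-P_2)/(2d^2),\nn\\
\de F_z/m_2&=v_2\Big[\Big(\frac{2P+P_2}d\Big)'+\av{(2-\tfrac32\tb)P_{\lambda\lambda}}-\frac{3(P-P_2)}{2d^2}\Big]+\frac{2\bar F_z}d+\av{(\tfrac32-2\tb)\dot P_\lambda}.\label{eq:lin}
\end{align}
Inserting these into Eq.~\eqref{eq:w}, including its terms bilinear in the potentials, gives
\begin{equation}\label{eq:PhiPi}
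\Phi=P(1-\eta v^2)-m_2(P_2/d+2P_2'),\qquad \Pi=P(w_0+w_1v^2)+m_2\Pi_1,
\end{equation}
where
\begin{align}
\Pi_1={}&4c_\ell\frac{s^{\ell+1}-s_2^{\ell+1}}{d^2}+\Big(4-6\ell+\frac{3\kappa}{\ell+1}-3u_\ell-3c_\ell\Big)\frac{s^\ell}d+\Big(2-\frac\kappa{\ell+1}-u_\ell-c_\ell\Big)\frac{s_2^\ell}d\nn\\
&+4(\ell+u_\ell)s^{\ell-1}-2u_\ell s_2^{\ell-1}.\label{eq:Pi1}
\end{align}

\subsection{Terms quadratic in the masses}

At 2PN these terms are static. They follow from the cubic amplitude of collinear masses at rest, one of which is the test particle. Only the part of $P$ that is axisymmetric about $\bm n$ contributes. Let $U=\sum_Am_A/|\bm x-\bm y_A|$, and let $f_A=m_AU'(s_A)$ be the Newtonian forces. We show that the cubic amplitude is
\begin{align}\label{eq:cubic}
A_3={}&\frac12\sum_A\sum_{B,C\ne A}m_Am_Bm_C\frac{P_A+P_B+P_C}{r_{AB}r_{AC}}-2\sum_{A,C}m_CP_C'\,r_{AC}f_A\nn\\
&+\frac16\sum_{A,B,C}m_Am_Bm_C\,S(s_A,s_B,s_C),
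\end{align}
with a polynomial $S$ given below. The first term comes from expanding the worldline couplings $-m_Ae^{-V}$. The others come from the vertex $\widetilde W_{ij}\partial_iV\partial_jV$.

To evaluate this vertex, add to the source of $W_{ij}$ a strut along the axis. Its pressure $p$ is chosen so that $p'=\sum_Af_A\,\delta(s-s_A)$, which makes the total stress conserved. The strut contributes $2\int p\,\de W_{nn}\,ds$, which must be subtracted. By Eq.~\eqref{eq:lin} and one integration by parts, the subtraction is the second term of Eq.~\eqref{eq:cubic}.

With the strut, the solution is that of Bach and Weyl~\cite{BW}. It has $V=U$ in coordinates where the conformal spatial metric is $e^{2k}(d\varrho^2+ds^2)+\varrho^2d\chi^2$, with $\partial_sk=2\varrho\,\partial_\varrho U\partial_sU$. The coordinate $s$ is already harmonic. The transverse harmonic coordinates follow from $\varrho\to\varrho(1+\zeta)$, where $\nabla^2(z\zeta)=2kz/\varrho^2$. This map fixes the axis, so the cubic part of $V$ is $-\zeta\varrho\,\partial_\varrho U$.

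Its $\ell$-th moment is the coefficient of $\mathrm P_\ell(\cos\theta)/|\bm x|^{\ell+1}$ at infinity, where $\theta$ is measured from $\bm n$ and $\mathrm P_\ell$ is the Legendre polynomial. To read it off, we keep only the highest power of $\cos\theta$ at each order in $1/|\bm x|$, and denote this by $\simeq$. With $q=\cos\theta/|\bm x|$,
\begin{equation}
\varrho^2\simeq-s^2,\qquad \nabla U\simeq-\frac{\bm x}{|\bm x|^3}\Upsilon(q),\qquad \Upsilon=\sum_Am_A\Upsilon_A,\qquad \Upsilon_A=(1-2s_Aq)^{-3/2}.
\end{equation}
The equation for $k$ becomes $dk/dq=q\Upsilon^2$. Setting $\zeta\simeq Z(q)/(q^2\bm x^2)$, the equation for $\zeta$ becomes $d(Z/q)/dq=k/q^2$. Hence $d^2Z/dq^2=\Upsilon^2$ with $Z=\mathcal O(q^2)$, and the cubic part of $V$ is $\simeq-\Upsilon Z/|\bm x|$. Since $\mathrm P_\ell\simeq(2\ell-1)!!\cos^\ell\theta/\ell!$, we obtain
\begin{align}\label{eq:S}
S(s_A,s_B,s_C)&=-\frac{2\,\ell!}{(2\ell-1)!!}\,[q^\ell]\,\big(\Upsilon_AZ_{BC}+\Upsilon_BZ_{CA}+\Upsilon_CZ_{AB}\big),\nn\\
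Z_{BC}(q)&=\int_0^q(q-\bar q)\,\Upsilon_B(\bar q)\Upsilon_C(\bar q)\,d\bar q,
\end{align}
where $[q^\ell]$ extracts the coefficient of $q^\ell$. For $\ell=2,3,4$, this gives $S=-2$, $S=-2\sum s_A$ and $S=-\frac{16}7\sum s_A^2-\frac{12}7\sum_{A<B}s_As_B$. These agree with the cubic terms in the Geroch moments of Weyl metrics, for which a related generating-function method is given in Ref.~\cite{BH}.

It remains to take the regular part at body 1, in dimensional regularization~\cite{BDF}. The singular terms linear in $m_1$ are odd powers of $|\bm x-\bm y_1|$ times smooth functions. On the axis they carry a factor ${\rm sgn}(s-s_1)$, and they are dropped. The term in $m_1^2$ involves only body 1 and a polynomial external field. It is scaleless and has no regular part. Collecting all contributions near body 1,
\begin{align}\label{eq:Psi}
\Psi={}&P(1+\alpha v^2+\alpha_2v^4)+m_2\Big[-\frac{P+P_2}d+\Omega^2K\Big]+m_2^2\Big[\frac{P+2P_2}{2d^2}+\frac{2P_2'}d+\frac12S(s,s_2,s_2)\Big]\nn\\
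&+m_1m_2\Big[\frac{P+P_1+P_2}d-2dP'-\frac{2P_1'}{d^2}+S(s,s_1,s_2)\Big].
\end{align}
The expression near body 2 follows from $1\leftrightarrow2$ and $s\to-s$. Off the axis we need only the 1PN value,
\begin{equation}\label{eq:Psioff}
\Psi=P\big[1+\tfrac32\Omega^2(s^2+y^2)-\beta\Omega^2\bm x^2\big]-m_2(P+P_2)/|\bm x-\bm y_2| .
\end{equation}

\subsection{Current-type modes}

Let $\widetilde P$ be the corotating solid harmonic that behaves as $zs^{\ell-1}$ near the axis. The external field has $\bar V=0$ and
\begin{equation}
\bar V_i=\frac{Q_i}{4\Omega}\Big[1-\frac{\kappa\Omega^2\bm x^2}{2(2\ell+3)}\Big],\qquad \bar W_{ij}=-\frac{(2\ell+1)x_{(i}\dot Q_{j)}-\bm x^2\partial_{(i}\dot Q_{j)}}{2\Omega(\ell+2)(2\ell+3)},\qquad \bm Q=\bm x\times\nabla\widetilde P .
\end{equation}
On the axis, $Q_\lambda=-s^\ell$, $\bar F_z=(s\bar V_\lambda)'/s$, $\dot{\bar V}_n=\bar W_{nn}=0$, and
\begin{equation}
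\bar W_{\lambda\lambda}=-\frac{\kappa s^{\ell+1}}{2(\ell+2)(2\ell+3)},\qquad \bar C=-\frac{3\kappa s^\ell}{4(2\ell+3)} .
\end{equation}
Equations~\eqref{eq:vert} and~\eqref{eq:lin} still apply, with $P=0$. To relative 1PN order they give $\Phi=0$ and
\begin{align}
\Psi&=s^{\ell+1}(1+\widetilde\alpha v^2)+\frac{m_2}\ell\Big[\frac{s^{\ell+2}-s_2^{\ell+2}}{d^2}-(\ell+1)\frac{s^{\ell+1}+s_2^{\ell+1}}d+2(\ell+1)(s^\ell-s_2^\ell)\Big],\nn\\
\Omega^2\Pi&=\tfrac12s^{\ell-1}\big[(\ell+1)(1-3m_2/d)+\widetilde wv^2\big],\label{eq:cur}
\end{align}
where
\begin{equation}
\widetilde\alpha=\frac12-\frac{\kappa(\ell+4)}{2(\ell+2)(2\ell+3)},\qquad \widetilde w=\ell-1-\frac{\kappa(\ell+9)}{2(2\ell+3)} .
\end{equation}
Off the axis, the leading term $\Psi=\bm x^2\partial_z\widetilde P-\ell z\widetilde P$ gives $\partial_z^2\Psi=(\kappa+1-\ell^2)s^{\ell-1}$.

\section{Waveform and phase}\label{sec:res}

\subsection{Amplitude modes: closed form}

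Define $\Delta=\Psi'(s_1)-\Psi'(s_2)$ and $\Sigma=X\Psi'(s_1)+Y\Psi'(s_2)$. Substituting the orbital data into Eqs.~\eqref{eq:recip}, \eqref{eq:var} and~\eqref{eq:ricci} gives
\begin{align}\label{eq:master}
A_{\rm tid}={}&\gamma(\nu r_{\rm tid}\Delta+s_{\rm tid}\Sigma)+\mu Y\gamma\Big\{\tfrac32\big[1+(\tfrac X2-2)\gamma+(\tfrac92+\tfrac{121}8X-\tfrac{90}7X^2-\tfrac{\mathcal D}6)\gamma^2\big]\mathcal N\nn\\
&-\tfrac\gamma2(3+\mathcal D\gamma)\mathcal Z-\tfrac32Y\gamma[1+(X-3)\gamma]\Psi-2Y^2\gamma^2P_2'\Big\}\nn\\
&+8\sigma Y\gamma\Omega^2\big[1+(\tfrac23X-\nu+\tfrac12Y^2)\gamma\big]\Pi'+4\sigma Y^2\gamma^3(3P-2P_2')-\tfrac52\mu_3Y\gamma P''',
\end{align}
where
\begin{align}
\mathcal N={}&\big[1-2Y\gamma+(2Y^2+7\nu)\gamma^2\big]\big[\Psi''+(Y\gamma-\nu\gamma^2)\Psi'\big]-\gamma\big[3-2Y+(3Y-9-4\nu)\gamma\big]\Psi\nn\\
&-\gamma\big[2+4Y-(6+8Y+5Y^2+2Y^3)\gamma\big]\Phi-2\Omega^2(1+\tfrac32Y^2\gamma)\Pi,\nn\\
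\mathcal Z={}&(1-2Y\gamma)(\partial_z^2\Psi-Y\gamma\Psi')+Y\gamma\Psi .
\end{align}
The last term of Eq.~\eqref{eq:master} is the Newtonian octupolar coupling $\frac16\mu_3G_{abc}\partial_{abc}P$. For current-type modes, the explicit $P$ terms are absent and $\mu_3$ does not enter at relative 1PN order.

For $(\ell,m)=(2,2)$, the unknown $\mathcal D$ contributes $-\frac12\mu Y\gamma^3\mathcal D$. Matching to the 2PN mode of Refs.~\cite{MMPS,DHB} gives
\begin{equation}\label{eq:D}
\mathcal D=-3-\tfrac{19}2X+3X^2 .
\end{equation}

We write $A_{\rm tid}=Y\gamma(\mu A^{\rm e}+\sigma A^{\rm m}+\mu_3A^{\rm o})$ and restore $r=M/\gamma$. Set $p=\ell$ for mass-type modes and $p=\ell+1$ for current-type modes. The tidal part of $\hat A_{\ell m}$ in Eq.~\eqref{eq:tail} is then
\begin{equation}\label{eq:main}
\boxed{\ \hat A^{\rm tid}_{\ell m}=x^p\gamma^{5-p}\,\frac{\widetilde\mu A^{\rm e}+\widetilde\sigma A^{\rm m}+\widetilde\mu_3\gamma^2A^{\rm o}}{X\,[Y^{p-1}-(-X)^{p-1}]}+(1\leftrightarrow2)\ }
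\end{equation}
with $\gamma(x)$ given by Eq.~\eqref{eq:gamma}. For odd $m$, the denominator vanishes at equal masses, and this zero cancels against that of $\hat H^{\rm N}_{\ell m}$.

\emph{Mass-type modes.} From here on, all functions are evaluated at $s=s_1=Y$ and $s_2=-X$. Thus $P=Y^\ell$, $P'=\ell Y^{\ell-1}$, $P_2=(-X)^\ell$, and so on. Primes on $K$, $\Pi_1$ and $S$ act on $s$ only. Let $\hat\alpha=(\ell+2)\alpha$ and
\begin{equation}
\mathcal S=\tfrac12(\ell-2)\big[YS(Y,-X,-X)+XS(Y,Y,-X)\big].
\end{equation}
The coefficients of $\Delta$ and $\Sigma$ in powers of $\gamma$ follow from Eq.~\eqref{eq:Psi}:
\begin{align}
\Delta_0={}&P'-P_2',\qquad \Delta_1=\hat\alpha(YP+XP_2)-YP'+XP_2'+P+P_2,\nn\\
\Sigma_0={}&XP'+YP_2',\qquad \Sigma_1=\nu[\hat\alpha(P-P_2)-P'-P_2'],\nn\\
\Delta_2={}&3\nu\delta(P''-P_2'')-2\nu(P''+P_2'')+(\nu-3)\hat\alpha(YP+XP_2)+(\ell+4)\alpha_2(Y^3P+X^3P_2)\nn\\
&+(1+X-\tfrac12Y^2)P'-(1+Y-\tfrac12X^2)P_2'-(1+X)P-(1+Y)P_2+(\ell+1)K+\mathcal S .
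\end{align}
Here the homogeneity of $K$ and $S$ has been used. With $A^{\rm e}=A^{\rm e}_0+\gamma A^{\rm e}_1+\gamma^2A^{\rm e}_2$ and $A^{\rm m}=\gamma A^{\rm m}_1+\gamma^2A^{\rm m}_2$, Eq.~\eqref{eq:master} becomes
\begin{subequations}\label{eq:mass}
\begin{align}
A^{\rm e}_0={}&\tfrac32P''+3Y\Delta_0,\\
A^{\rm e}_1={}&-\tfrac34(3+7Y)P''-\tfrac32P_{zz}+Y(2-\tfrac{37}2Y+3Y^2)P'+Y(\tfrac{11}2+5Y-3Y^2)P_2'\nn\\
&+\tfrac32\big[(\ell+1)\hat\alpha-5-2w_0-3Y\big]P+3\hat\alpha Y(YP+XP_2),\\
A^{\rm e}_2={}&\tfrac32\nu(1-6Y)P'''+\big(\tfrac{1403}{112}+\tfrac{3109}{112}Y-\tfrac{393}{28}Y^2-21Y^3+18Y^4\big)P''\nn\\
&+\big[\tfrac{19}4+\tfrac{11}4Y-\tfrac32(1+\alpha)Y^2\big]P_{zz}+Y\big(\tfrac{1597}{56}+\tfrac{5363}{168}Y-\tfrac{569}{84}Y^2-\tfrac{49}6Y^3-2Y^4\big)P'\nn\\
&+\Big\{\tfrac{135}4+\tfrac{113}4Y+\tfrac{11}2Y^2-\tfrac32Y^3+3\beta+\tfrac32w_0(9-Y-Y^2)+3Y^2[\eta(1+2Y)-w_1]\nn\\
&\qquad+\tfrac32\alpha Y^2(Y-3)-\hat\alpha\big[\tfrac34(\ell+1)(9+3Y+2Y^2)+10Y^2+\tfrac{25}2Y^3\big]\nn\\
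&\qquad+\tfrac32(\ell+4)\alpha_2Y^2(\ell+3+2Y^2)\Big\}P\nn\\
&-3\nu Y(5-6Y)P_2''-Y\big(\tfrac{1695}{56}+\tfrac{8261}{168}Y-\tfrac{4685}{84}Y^2-\tfrac{13}6Y^3-2Y^4\big)P_2'\nn\\
&+Y\big[8+\tfrac{17}2Y-\tfrac92Y^2-\tfrac12\hat\alpha X(23+10Y)+3(\ell+4)\alpha_2X^3\big]P_2\nn\\
&+3Y\big[\tfrac12K''+(\ell+1)K-\Pi_1+\mathcal S\big]+\tfrac34Y^2S''(s,s_2,s_2)+\tfrac32\nu S''(s,s_1,s_2),\\
A^{\rm m}_1={}&8w_0P'+16Y\Delta_0,\\
A^{\rm m}_2={}&8w_0(\tfrac12Y^2-\tfrac23Y-\tfrac73)P'+8Y\big\{[(\ell+2)w_1+\tfrac32]P+\Pi_1'-P_2'\big\}\nn\\
&+Y\big[16\Delta_1-(\tfrac{16}3+44Y+\tfrac{68}3Y^2)\Delta_0+(32-84Y)\Sigma_0\big],\\
A^{\rm o}={}&-\tfrac52P'''+20Y\Delta_0 .
\end{align}
\end{subequations}

\emph{Current-type modes.} Now $A^{\rm e}=\widetilde A^{\rm e}_0+\gamma\widetilde A^{\rm e}_1$ and $A^{\rm m}=\widetilde A^{\rm m}_0+\gamma\widetilde A^{\rm m}_1$. With $\widetilde g=3[(\ell+3)\widetilde\alpha+\ell+2+3/\ell]$, Eqs.~\eqref{eq:cur} and~\eqref{eq:master} give
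\begin{subequations}\label{eq:current}
\begin{align}
\widetilde A^{\rm e}_0={}&\tfrac32(\ell^2-1)Y^{\ell-1}+3(\ell+1)Y[Y^\ell-(-X)^\ell],\\
\widetilde A^{\rm e}_1={}&Y^{\ell-1}\Big\{\tfrac94(\ell^2-1)-\tfrac32\kappa+\tfrac34(\ell+1)(5-7\ell)Y-\big(\tfrac{37}2\ell+26+\tfrac{15}\ell\big)Y^3+\widetilde gY^4\nn\\
&\qquad+\big[\tfrac32(\ell+2)(\ell+3)\widetilde\alpha-\tfrac32\widetilde w-\tfrac92+(\ell+1)(\tfrac{29}4+\tfrac6\ell)\big]Y^2\Big\}\nn\\
&+Y(-X)^\ell\Big\{(\ell+1)\big[\tfrac32+(1+\tfrac3\ell)X\big]-\widetilde gX^2\Big\},\\
\widetilde A^{\rm m}_0={}&4(\ell^2-1)Y^{\ell-2},\\
\widetilde A^{\rm m}_1={}&4(\ell+1)\Big\{Y^{\ell-2}\big[(\ell-1)(\tfrac23-\tfrac{14}3Y+\tfrac32Y^2)+(3+\widetilde w)Y^2\big]+4Y[Y^\ell-(-X)^\ell]\Big\}.
\end{align}
\end{subequations}

Equations~\eqref{eq:main}, \eqref{eq:mass} and~\eqref{eq:current} are our main result. By Eq.~\eqref{eq:tail}, they give the tidal part of $|h_{\ell m}|$ to relative 2.5PN order for every mass-type mode, and to relative 1.5PN order for every current-type mode. The residual amplitudes of effective-one-body models follow as $f_{\ell m}=\rho_{\ell m}^\ell=\hat A_{\ell m}/\hat S_{\rm eff}$, with the effective source $\hat S_{\rm eff}$ of Refs.~\cite{DIN,DHB}.

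\subsection{Consistency checks}

The only quantity matched to a known mode is $\mathcal D$. The following comparisons are therefore tests.
\begin{itemize}
\item[--] The matching could have produced a quintic polynomial in $X$, whereas Eq.~\eqref{eq:D} is quadratic. Its first two coefficients agree with the test-mass and self-force tidal eigenvalues~\cite{Dolan,BD}.
\item[--] For $\ell=m=1$, taken as the limit $\ell\to1$ at $\kappa=1$, Eq.~\eqref{eq:master} is the tidal mass dipole. It vanishes through 2PN in both the $\mu$ and $\sigma$ sectors.
\item[--] The $(3,3)$ and $(3,1)$ modes of Ref.~\cite{DHB} are recovered at relative 2PN order, for all mass ratios and all three polarizabilities. So is the $\sigma$ part of the $(2,2)$ mode.
\item[--] The $(4,4)$, $(4,2)$, $(2,1)$, $(3,2)$ and $(4,3)$ modes of Ref.~\cite{DHB} are recovered at relative 1PN order.
\item[--] For two point masses, Eqs.~\eqref{eq:K} and~\eqref{eq:cubic} reproduce the 2PN mass quadrupole for all $\nu$. They also reproduce the relative 2PN term of $\hat H^{\rm pp}_{44}$~\cite{Henry22} at $\nu=0$ and $\nu=1/4$, and that of $\hat H^{\rm pp}_{42}$ at $\nu=0$.
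\end{itemize}

\subsection{Amplitude modes at 3PN order}

The coefficient of $x^3$ in $\hat H^{\rm tidal}_{\ell m}$ is of relative PN order $(8-\ell)/2$ for a mass-type mode, and $(7-\ell)/2$ for a current-type mode. For even $m$ this order is an integer, so the phase $\vartheta_{\ell m}$ does not contribute. Equation~\eqref{eq:main} thus determines the 3PN term of all such modes with $\ell\geq4$.

For $5\le\ell\le8$, only the leading and 1PN terms of our formulas are needed. The two hexadecapolar modes require the full 2PN result. Using $\hat H^{\rm N}_{44}=-\frac89\sqrt{5/7}\,(1-3\nu)x$ and $\hat H^{\rm N}_{42}=\frac{\sqrt5}{63}(1-3\nu)x$, the terms to be added to the modes of Ref.~\cite{DHB} are
\begin{subequations}
\begin{align}
\hat H^{\rm tidal}_{44}\big|_{\rm 3PN}=16\sqrt{\frac57}\,x^3\bigg[&\mup\Big(-\frac{224327}{25025}+\frac{111741467}{1801800}\nu-\frac{3012}{35}\nu^2+\frac{12971}{8580}\nu^3\Big)\nn\\
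&+\mum\Big(\frac{552179}{75075}-\frac{3271451}{120120}\nu+\frac{20231}{2860}\nu^2\Big)\nn\\
&+\sip\Big(\frac{16706}{1485}-\frac{5776}{165}\nu-\frac{12884}{495}\nu^2\Big)\nn\\
&+\sig\Big(-\frac{23626}{1485}+\frac{20884}{495}\nu\Big)+\muo\Big(-\frac{20}9+\frac{80}3\nu\Big)\bigg],\\
\hat H^{\rm tidal}_{42}\big|_{\rm 3PN}=-\frac{2\sqrt5}7\,x^3\bigg[&\mup\Big(-\frac{1418363}{150150}+\frac{49713263}{1801800}\nu-\frac{10361}{385}\nu^2+\frac{10677}{2860}\nu^3\Big)\nn\\
&+\mum\Big(-\frac{124793}{150150}+\frac{140411}{10920}\nu-\frac{11981}{780}\nu^2\Big)\nn\\
&+\sip\Big(\frac{9362}{1485}+\frac{3824}{495}\nu-\frac{21628}{165}\nu^2\Big)\nn\\
&+\sig\Big(-\frac{37162}{1485}+\frac{24628}{495}\nu\Big)+\muo\Big(-\frac{20}9+\frac{80}3\nu\Big)\bigg].
\end{align}
\end{subequations}
For odd $m$, the 3PN term is of half-integer relative order. Its modulus follows from Eq.~\eqref{eq:tail}, using for $(2,1)$ the 2PN moment of Ref.~\cite{DHB}.

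\subsection{Radiated flux and phase evolution}

The pair of modes $(\ell,\pm m)$ carries the flux $\mathcal F_{\ell m}=\frac85\nu^2x^5m^2|\hat H_{\ell m}|^2$. Through 3.5PN, the half-integer powers of $x$ come only from the linear tail in Eq.~\eqref{eq:tail}. Indeed, the imaginary terms enter quadratically, hence at integer orders, and tails of tails contribute at 3PN. Tails of memory and post-adiabatic corrections to the tails start at 4PN~\cite{LRR}.

Let $\mathcal F^0$ denote the integer-order part of the flux through 2PN. Modes with $m\neq2$ contribute to it only for $(2,1)$, $(3,1)$, $(3,3)$ and $(4,4)$. The half-integer part is therefore
\begin{equation}\label{eq:Fodd}
\mathcal F^{\rm odd}=2\pi\mathcal M\Omega\sum_{\ell,m}m\,\mathcal F^0_{\ell m}=4\pi x^{3/2}\Big(1+\frac EM\Big)\Big[\mathcal F^0+\tfrac12\big(\mathcal F^0_{33}-\mathcal F^0_{31}-\mathcal F^0_{21}\big)+\mathcal F^0_{44}\Big].
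\end{equation}
The binding energy is~\cite{HFB}
\begin{align}
E=-\frac{M\nu x}2\Big\{&1-(\tfrac34+\tfrac\nu{12})x-(\tfrac{27}8-\tfrac{19}8\nu+\tfrac{\nu^2}{24})x^2-18\mup x^5\nn\\
&-\big[(\tfrac{121}2-33\nu)\mup+\tfrac{55}2\mum+176\sip\big]x^6\nn\\
&-\big[(\tfrac{20865}{56}-\tfrac{5434}{21}\nu+\tfrac{91}4\nu^2)\mup+(\tfrac{11583}{56}-\tfrac{715}{12}\nu)\mum\nn\\
&\qquad+(\tfrac{2444}3-\tfrac{1768}3\nu)\sip+\tfrac{884}3\sig+130\muo\big]x^7\Big\}.
\end{align}
The point-mass part of the square bracket in Eq.~\eqref{eq:Fodd} is $\frac{32}5\nu^2x^5[1-(\frac{8191}{2688}+\frac{535}{96}\nu)x+\dots]$. The tidal part of $\mathcal F^0$ is given in Section~IV\,A of Ref.~\cite{DHB}. The other terms of the bracket have tidal part $\frac{192}5\nu x^{10}(\Lambda_1x+\Lambda_2x^2)$, with
\begin{align}
\Lambda_1={}&\tfrac{255}{64}\nu\delta^2\mup-\tfrac{773}{192}\nu\,\mum+\tfrac1{18}\big(\delta^2\sip+\sig\big),\nn\\
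\Lambda_2={}&\big(\tfrac{3583}{9072}\nu-\tfrac{304271}{24192}\nu^2+\tfrac{702959}{6048}\nu^3\big)\mup+\big(\tfrac{1037}{64}\nu+\tfrac{17737}{3024}\nu^2\big)\mum\nn\\
&+\delta^2\big(\tfrac{173}{1512}+\tfrac{143341}{6048}\nu\big)\sip+\big(\tfrac{173}{1512}-\tfrac{5975}{2016}\nu\big)\sig .
\end{align}
Equation~\eqref{eq:Fodd} reproduces the 1.5PN and 2.5PN tidal terms of Ref.~\cite{DHB}. At the next order it gives
\begin{align}
\mathcal F_{\rm tidal}\big|_{\rm 3.5PN}=\frac{768\pi}5\nu x^{27/2}\bigg[&\mup\Big(\frac{167}{54}-\frac{208793}{6048}\nu+\frac{1860599}{48384}\nu^2+\frac{2498905}{12096}\nu^3\Big)\nn\\
&+\mum\Big(\frac{167}{54}+\frac{218521}{4032}\nu-\frac{208237}{24192}\nu^2\Big)\nn\\
&+\sip\Big(-\frac{173}{1512}+\frac{433061}{6048}\nu-\frac{454645}{1512}\nu^2\Big)\nn\\
&+\sig\Big(-\frac{173}{1512}+\frac{211171}{6048}\nu\Big)+\frac{80}3\nu\muo\bigg].
\end{align}

The phase follows from the balance equation $dE/dt=-\mathcal F$. Neither $E$ nor $\mathcal F$ has a 0.5PN term, so their 3PN coefficients do not enter the 3.5PN coefficient of the ratio $(dE/dx)/\mathcal F$. We expand this ratio using the 3.5PN point-mass flux~\cite{LRR}. Relative to its Newtonian value, it contains the tidal term $-24\pi\mathcal Q\,x^{17/2}/\nu$, where
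\begin{align}
\mathcal Q={}&\mup\Big(-\frac{129699569}{4064256}-\frac{8548949}{7056}\nu+\frac{5254955}{8064}\nu^2-\frac{22991}{672}\nu^3\Big)\nn\\
&+\mum\Big(-\frac{129699569}{4064256}-\frac{6330257}{13824}\nu+\frac{277085}{2688}\nu^2\Big)\nn\\
&+\sip\Big(\frac{5959}{4032}-\frac{13272053}{6048}\nu+\frac{486553}{504}\nu^2\Big)+\sig\Big(\frac{5959}{4032}-\frac{2621407}{6048}\nu\Big)-200\nu\muo .
\end{align}
A term of relative order $x^{n/2}$ enters the orbital phase with weight $5/(5-n)$ relative to $-x^{-5/2}/(32\nu)$. It enters the stationary-phase approximation (SPA) with weight $40/[(n-5)(n-8)]$ relative to $3/(128\nu{\rm v}^5)$, where ${\rm v}=(\pi Mf)^{1/3}$ and $f$ is the GW frequency. Setting $n=17$,
\begin{equation}
\phi_{\rm tidal}\big|_{\rm 3.5PN}=-\frac{5\pi}{16\nu^2}\,\mathcal Q\,x^6,\qquad \phi^{\rm SPA}_{\rm tidal}\big|_{\rm 3.5PN}=-\frac{5\pi}{24\nu^2}\,\mathcal Q\,{\rm v}^{12}.
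\end{equation}
For identical bodies, the $\mu^{(2)}$ part of the new SPA term is about $-52.7\,{\rm v}^7$ times the leading tidal phase. Dynamical and quadratic Love numbers and the current octupole first enter at 3PN, so their tails start at 4.5PN and do not modify $\mathcal Q$.

\section{Summary}

We have obtained the adiabatic tidal corrections to all oscillatory modes of a circular binary in closed form. The conservative amplitudes hold to relative 2PN order for mass-type modes and to relative 1PN order for current-type modes, and tails extend their moduli by half an order. As a result, the modulus of every mode with $m\ne0$, other than $(2,2)$ and $(3,2)$, is now known through 3PN in the full waveform. For even $m$, the complete complex 3PN term of these modes is determined. We have also derived the complete 3.5PN tidal flux and phase for the adiabatic action.

The 3PN waveform is not yet complete. We have not computed the 3PN terms of the $(2,2)$, $(3,2)$ and $m=0$ modes, nor the 3PN phases of the modes with odd $m$. The 3PN flux and phase remain open because they need the $(2,2)$ mode at that order. The formulas of Section~\ref{sec:form} reduce the $(2,2)$ and $(3,2)$ modes to the same response functions, which would have to be computed one PN order higher.

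\end{document}
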